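# Zipping of diblock copolymers: exact solution on a random lattice and exponents of the two-sided critical state

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zipping exponents $\nu=3/4$ and $\phi=9/16$ of a two-dimensional diblock copolymer were conjectured by identifying its blocks with the two sides of a percolation backbone. We prove that the square lattice model has a transition at finite temperature for every value of the triple contact energy. We then solve the ring copolymer on random triangulations. Zipping occurs at contact weight $8/5$, and repulsive triple contacts change neither this value nor the crossover exponent. An attractive triple contact on one block, however weak, makes the transition first order, along a line that we determine exactly. Assuming the Knizhnik–Polyakov–Zamolodchikov relation, we derive the dimensions of all star vertices at the zipping point of a regular lattice. They confirm $\phi=9/16$ but correct the backbone picture: the blocks touch on both sides, the junction has dimension $0$ rather than $1/4$, and $\gamma=59/32$. The triple contact is marginal, which determines how the zipping line ends.

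## I. Introduction

Few conformational transitions of self-avoiding polymers are understood exactly. In two dimensions the best known is the $\Theta$-collapse, whose exponents follow from a mapping onto percolation hulls [1]. A natural next case is a chain made of two blocks, A and B, that attract each other.

Orlandini, Seno and Stella [2] found numerically that such a chain has a transition with crossover exponent $\phi\approx0.56$. Baiesi, Carlon, Orlandini and Stella [3] added an energy $\delta$ for triple contacts. They observed a continuous zipping transition for $\delta\gtrsim0$ and a first order collapse for negative $\delta$. They also conjectured that the critical blocks have the geometry of the two sides of a percolation backbone. Together with the path-crossing exponents of Ref. [4], this gives $\phi=9/16$.

Several questions remained. To our knowledge the transition has not been proved to exist, and the conjecture has not been derived from a Hamiltonian. Neither paper gives an entropic exponent. The nature of the point where the continuous and first order lines meet was left open in Ref. [3]. Later, Carlon and Baiesi [5] applied quantum gravity methods to a related first order unbinding. They noted that the usual polymer network exponents do not accurately describe the zipping point.

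Here we address these questions by placing the copolymer on a fluctuating lattice, as Duplantier and Kostov [6] did for homopolymers. The contacts on each side of the chain then form a bivariate renewal process, as in the generalized Poland–Scheraga model [7], with loop weights that can be computed exactly. Triple contacts couple the two sides in the way that disorder couples two replicas in pinning models [8].

Section II defines the models and states two theorems, which are proved in Sections III and IV. Section V derives the regular lattice exponents. That derivation rests on standard scaling assumptions and is not a proof. Section VI summarizes the results and what remains open.

## II. The models and phase diagram

Throughout, $c$ and $C$ denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$.

### A. Square lattice

We use the model of Ref. [3]. A self-avoiding walk (SAW) $w$ has $N=2n$ monomers $A_n,\dots,A_1,B_1,\dots,B_n$, with $A_1$ at the origin. A *contact* is a nearest neighbor pair $(A_i,B_j)$ other than the junction $(A_1,B_1)$. A *triple contact* is a straight sequence ABA or BAB formed by two contacts. If their numbers are $N_{AB}$ and $N_3$, then

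$$H=-N_{AB}+\delta N_3,\qquad Z_N=\sum_w e^{-\beta H(w)},\qquad F_N=N^{-1}\ln Z_N . \tag{1}$$

Let $\mu$ be the connective constant, $\delta_-=\max(-\delta,0)$ and $\lambda=\frac16\ln(1+\mu^{-2})$.

**Theorem 1.** *If $\beta(1+\delta_-)\le\lambda$, then $F_N\to\ln\mu$. If this inequality is strict, then also $\langle N_{AB}\rangle=O(\sqrt N)$. If $\beta>2\ln\mu$, then $\liminf F_N>\ln\mu$.*

Thus for every $\delta$ there is a swollen phase with exactly the SAW free energy, and it ends at a finite, nonzero temperature.

### B. Random triangulations

Take a ring formed by the blocks $A_0,\dots,A_n$ and $B_0,\dots,B_n$ and the junction bonds $A_0B_0$ and $A_nB_n$. Fill each of its two sides with a triangulation in which multiple edges are allowed but self-loops are not. Each inner vertex has the critical weight $2/27$.

On each side, a contact is a pair $(i,j)\ne(0,0)$ such that an edge of that side, possibly a junction bond, joins $A_i$ to $B_j$. The total over both sides is $N_{AB}$. A monomer of index at least $1$ is the center of a triple contact if it has contacts on both sides. Let $N_3^A$ and $N_3^B$ count these centers in the two blocks. We set

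$$Z_n(u,t_A,t_B)=81^{-2n}\sum\Big(\frac2{27}\Big)^{\#\text{inner vertices}}u^{N_{AB}}\,t_A^{N_3^A}\,t_B^{N_3^B},\qquad f=\lim_{n\to\infty}\frac{\ln Z_n}{2n}. \tag{2}$$

The Hamiltonian (1) corresponds to $u=e^\beta$ and $t_A=t_B=e^{-\beta\delta}$. The prefactor makes $f$ vanish in the unbound phase. Put $u_c=8/5$, and for $0<u<u_c$ define

$$\alpha=\frac{8-5u}{3u},\qquad S(u)=\frac1{2\pi}\int_{-\pi}^{\pi}\left|\frac{1+\alpha}{\alpha+\sqrt{1-e^{i\theta}}}\right|^2d\theta-1 . \tag{3}$$

**Theorem 2.** *The limit $f$ exists and is nonnegative.*

*(a) Let $t_A=t_B=1$. Then $f=0$ for $u\le u_c$. For $u>u_c$,*

$$f=-2\ln(1-\sigma^2),\qquad\text{where}\quad 1-\frac1u=\frac{3(1+\sigma)^2}{4(2+\sigma)},\quad 0<\sigma<1 . \tag{4}$$

*(b) Let $0<t_A,t_B\le1$. Then $f=0$ for $u\le u_c$, and $f\asymp(u-u_c)^2$ as $u\downarrow u_c$.*

*(c) Let $t_A=1$ and $t_B=t>1$. The equation $(t-1)S(u_*)=1$ has a unique solution $u_*(t)<u_c$. One has $f=0$ for $u\le u_*$, and $f\ge c\ln(u/u_*)$ for $u\ge u_*$. Hence the contact density jumps at $u_*$. As $t\downarrow1$,*

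$$u_c-u_*(t)\asymp\exp\Big[-\frac{\pi}{2(t-1)}\Big]. \tag{5}$$

*(d) Let $t_A=t_B=t>1$. Then the value of $u$ at which $f$ becomes positive lies between $u_*(t^2)$ and $u_*(t)$.*

For $\delta\ge0$ the zipping line is therefore exactly horizontal, at $T_c=1/\ln(8/5)$, with crossover exponent $1/2$. At $\delta=0$ the boundary of the unbound phase leaves this line with an essential singularity: $\ln(T_c(\delta)-T_c)\asymp-1/|\delta|$ as $\delta\uparrow0$.

## III. The swollen phase on the square lattice

We compare the two blocks with two independent SAWs, using intersections to record where the comparison modified them. Madras [9] used a similar marking for adsorption on a wall. The exchange of tails is the familiar one for nonintersecting paths [10].

Call a family of contacts $(i,j)$ *monotone* if it can be listed with $i$ strictly increasing and $j$ strictly monotone.

**Lemma.** *Every $w$ has a monotone family of $M(w)\ge(N_{AB}-6)/6$ contacts.*

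*Proof.* Cut the sphere along $w$. The result is a disc. One half of its boundary runs from $A_1$ to $A_n$ and back, and the other half runs from $B_1$ to $B_n$ and back. The contacts are noncrossing chords between the two halves, so they are linearly ordered. In this order each of $i$ and $j$ first weakly increases and then weakly decreases. The list therefore splits into at most three runs in which both indices are weakly monotone.

Discard the contacts of $A_n$ and $B_n$, of which there are at most six. Every other monomer has at most two contacts. Taking every second contact of the longest run thus gives a monotone family of the stated size. ∎

Fix such a family for each $w$. Orient A away from the junction, and orient B so that it meets the family in the same order. For a subset $U$ of the family, define paths $P$ and $Q$ as follows. They start at the beginnings of A and B and follow these blocks. At each contact in $U$, both cross the contact edge and continue along the other block.

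By monotonicity, $P$ and $Q$ are self-avoiding. Together they have $N+2|U|$ vertices, counted with multiplicity. Their common vertices are exactly the endpoints of the contacts in $U$, and these occur along $P$ in consecutive pairs. We can therefore undo the exchanges and recover $(w,U)$ from $(P,Q)$ and the orientation of B.

Let $c_k$ count $k$-step SAWs. The starting point of $Q$ has $O(N^2)$ possible positions. Summing $\mu^{-N-2|U|}$ over all $(w,U)$ gives

$$\mu^{-N}\sum_w(1+\mu^{-2})^{M(w)}\le CN^4\Big(\max_{k\le2N}c_k\mu^{-k}\Big)^2 . \tag{6}$$

Hammersley and Welsh [11] proved that $c_k\le\mu^ke^{C\sqrt k}$, and that the number of $k$-step bridges obeys $b_k\ge\mu^ke^{-C\sqrt k}$. By the Lemma and Eq. (6),

$$\sum_we^{\lambda N_{AB}(w)}\le\mu^Ne^{C\sqrt N}. \tag{7}$$

Each triple contact uses two contacts and each contact has two endpoints. Hence $N_3\le N_{AB}$ and $-H\le(1+\delta_-)N_{AB}$, so Eq. (7) bounds $Z_N$ whenever $\beta(1+\delta_-)\le\lambda$. Two bridges leaving the junction bond in opposite directions have no contacts, so $Z_N\ge b_{n-1}^2\ge\mu^Ne^{-C\sqrt N}$. This proves that $F_N\to\ln\mu$.

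If $\kappa=\lambda-\beta(1+\delta_-)>0$, the same bounds and Jensen's inequality give

$$e^{\kappa\langle N_{AB}\rangle}\le\langle e^{\kappa N_{AB}}\rangle\le e^{C\sqrt N}.$$

Finally, two adjacent straight blocks have $n-1$ contacts and no triple contacts, so $\liminf F_N\ge\beta/2$. This completes the proof of Theorem 1. ∎

Theorem A of the recent preprint [12] replaces $C\sqrt k$ by $\exp(C\sqrt{\ln k})$ in both Hammersley–Welsh bounds. With that input, the same proof gives $\langle N_{AB}\rangle\le N^{o(1)}$.

## IV. Exact solution on random triangulations

### A. Contacts as directed paths

The total weight of the triangulations of a $(k+2)$-gon is [13]

$$W_k=\frac{(2k)!}{k!\,(k+2)!}\Big(\frac94\Big)^{k+1},$$

where a $2$-gon is allowed to collapse to an edge. Put $d_k=9^{-k}W_k$. Then $d_0=9/8$ and $d_k\asymp(k+1)^{-5/2}$. With $\sigma=\sqrt{1-y}$ and $\tau=\sqrt{1-z}$, the binomial series gives

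$$d(y)=\sum_kd_ky^k=\frac{3(1+2\sigma)}{2(1+\sigma)^2}.$$

Polygons with $\ell$ A-bonds, $r$ B-bonds and two AB edges therefore have generating function

$$D(y,z)=\sum_{\ell,r\ge0}d_{\ell+r}y^\ell z^r=\frac{y\,d(y)-z\,d(z)}{y-z}=\frac{3(\sigma+\tau+\sigma\tau)}{(\sigma+\tau)(1+\sigma)(1+\tau)}. \tag{8}$$

Edges do not cross. The contacts on one side thus form a directed path starting at $(0,0)$, with steps $(\ell,r)\ne(0,0)$ that have nonnegative entries. At each point of the path, the edges joining the pair bound a possibly collapsed $2$-gon, of weight $d_0$. Between two successive points lies a polygon with no further AB edge. Let $K_{\ell,r}$ be $d_0\,9^{-\ell-r}$ times the total weight of such polygons. The decomposition is unique, so $D=d_0/(1-K)$, that is,

$$K(y,z)=\sum_{\ell,r}K_{\ell,r}y^\ell z^r=1-\frac{9}{8D(y,z)},\qquad K(1,1)=\frac58 . \tag{9}$$

We need two bounds:

$$K_{\ell,r}\le C(\ell+r)^{-5/2},\qquad K_{\ell,r}\ge c\,(\ell r)^{-5/2}\quad(\ell,r\ge1). \tag{10}$$

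The first follows from $d_0K_{\ell,r}\le d_{\ell+r}$. For the second, join the two ends of the A arc by an edge, and do the same for the B arc. Triangulate freely the two polygons cut off. Fill the remaining quadrilateral with one inner vertex joined to its four corners. This shows that $K_{\ell,r}\ge c\,d_{\ell-1}d_{r-1}$.

The partition function is now

$$Z_n=d_0^2\sum_{\pi,\pi'}\ t_A^{N_3^A}\,t_B^{N_3^B}\prod_{\text{steps of }\pi\text{ and }\pi'}uK_{\ell,r}, \tag{11}$$

where $\pi$ and $\pi'$ run from $(0,0)$ to $(n,n)$. Here $N_3^A$ counts the positive first coordinates visited by both paths, and $N_3^B$ counts the common positive second coordinates.

These counts add under concatenation, so $Z_n/d_0^2$ is supermultiplicative. It grows at most exponentially, so $f$ exists and is finite. It is nondecreasing in each weight and convex in $\ln u$.

By Eq. (10), any two paths that end in $[0,n-1]^2$ can be closed by one step each, at the cost of a factor at least $cn^{-10}$. We call this the *closing step*. Applied to two empty paths, it shows that $f\ge0$.

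### B. $\delta=0$

For any $y\le1$ with $uK(y,y)<1$, Eq. (11) gives

$$Z_n(u,1,1)\le d_0^2\,y^{-4n}\,[1-uK(y,y)]^{-2}.$$

Taking $y=1$ shows that $f=0$ for $u<u_c$, and by continuity also at $u_c$. For $u>u_c$ it follows that $f\le-2\ln y(u)$, where $y(u)$ solves $uK(y,y)=1$. By Eqs. (8) and (9), this is the equation for $\sigma$ in Eq. (4).

We prove the matching lower bound in a form that also covers $t_A,t_B\le1$. Let $t=\min(t_A,t_B)$, fix $u'\in(u_c,u]$, and put $y=y(u')$. Then

$$p_{\ell,r}=u'K_{\ell,r}\,y^{\ell+r}$$

is a symmetric probability distribution. Let $1/\rho$ be the common mean of $\ell$ and $r$, which is finite because $y<1$.

Draw two independent paths, each with $k=\lfloor(1-\eta)\rho n\rfloor$ steps of law $p$, for a small $\eta>0$. With probability tending to one, all four final coordinates lie in $[(1-2\eta)n,\,n-1]$. By the renewal theorem, the probability that an infinite path visits a given large coordinate tends to a limit that is at most $\rho$. Hence the mean of $N_3^A+N_3^B$ is at most $2\rho^2n+o(n)$.

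Markov's inequality now shows that, for large $n$, with probability at least $1/2$ the endpoints lie in the stated range and $N_3^A+N_3^B\le5\rho^2n$. Apply the closing step to these pairs of paths:

$$Z_n\ge cn^{-10}\,(u/u')^{2k}\,y^{-4(1-2\eta)n}\,t^{5\rho^2n}.$$

Letting $n\to\infty$ and then $\eta\to0$, we obtain

$$f\ge-2\ln y(u')+\rho\ln(u/u')-\tfrac52\rho^2\ln(1/t). \tag{12}$$

The choice $t=1$, $u'=u$ proves part (a).

We also record the critical state. At $u=u_c$ the step weights $u_cK_{\ell,r}$ sum to one, and

$$1-u_cK=\frac35\,\frac{\sigma^2+\sigma\tau+\tau^2+\sigma\tau(\sigma+\tau)}{\sigma+\tau+\sigma\tau}. \tag{13}$$

Put $y=e^{-s_1/k^2}$ and $z=e^{-s_2/k^2}$. As $k\to\infty$,

$$k\,(1-u_cK)\to\frac35\,\frac{s_1^{3/2}-s_2^{3/2}}{s_1-s_2}=\frac{9}{20\sqrt\pi}\int_0^\infty\!\!\int_0^\infty\frac{1-e^{-s_1\ell-s_2r}}{(\ell+r)^{5/2}}\,d\ell\,dr . \tag{14}$$

After $k$ steps, the position of an unconditioned path divided by $k^2$ therefore converges to a $1/2$-stable law with jump measure proportional to $(\ell+r)^{-5/2}d\ell\,dr$. Such a path makes of order $\sqrt n$ contacts within distance $n$ of its origin. By Eq. (11), the two sides of the ring are independent and have the same law. **Both sides are critical at the same point.**

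### C. $\delta>0$

Monotonicity gives $f\le f(u,1,1)$, which vanishes for $u\le u_c$. As $u\downarrow u_c$, Eq. (4) gives $\sigma\asymp u-u_c$, and so $f\le C(u-u_c)^2$.

For the lower bound, note that

$$\frac1\rho=\frac{u'y}{2}\,\frac{d}{dy}K(y,y)\asymp\frac1{\sqrt{1-y}},$$

so that $\rho\asymp u'-u_c$. In Eq. (12) drop the first term and take $u'=u_c+\xi(u-u_c)$ with $\xi\le1/2$. This gives

$$f\ge\big[c\,\xi-C\xi^2\ln(1/t)\big](u-u_c)^2 .$$

The bracket is positive for small $\xi$, which proves part (b).

### D. $\delta<0$

Let $t_A=1$, $t_B=t>1$ and $u<u_c$. We call the second coordinate of a path its *height*. Let $G=1/(1-uK)$ be the generating function of all paths. Let $v_j$ be the total weight of paths that end at their first visit to height $j$, with $v_0=1$.

Every path consists of such a path followed by steps with $r=0$. Equations (8) and (9) give $K(1,z)=(5-3\tau)/8$, and therefore

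$$\sum_{j\ge0}v_jz^j=\frac{G(1,z)}{G(1,0)}=\frac{1+\alpha}{\alpha+\sqrt{1-z}} . \tag{15}$$

By Parseval's identity, $S(u)=\sum_{j\ge1}v_j^2$. This function is continuous and strictly increasing, and it tends to zero with $u$. It diverges as $u\uparrow u_c$, where $v_j\to4^{-j}\binom{2j}{j}\asymp j^{-1/2}$. Hence $u_*$ exists and is unique.

Now expand

$$t^{N_3^B}=\sum_J(t-1)^{|J|},$$

where $J$ runs over the subsets of the common positive heights. Cut both paths at their first visits to the heights in $J$. This produces *segments*, each a pair of paths rising by the same height $j\ge1$. We include one factor $t-1$ in the weight of each segment. The segments of height $j$ then have total weight $(t-1)v_j^2$.

*Upper bound.* The height $n$ is always common, so we may require $n\in J$ at the price of a factor $t/(t-1)$. Dropping the constraints on the first coordinates gives

$$Z_n\le C\sum_{0=j_0<\dots<j_k=n}\ \prod_{i=1}^k(t-1)\,v_{j_i-j_{i-1}}^2 .$$

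For $u\le u_*$ the sum is a renewal probability, so it is at most one. Hence $f=0$.

*Lower bound.* At $u=u_*$ the segment weights form a probability distribution. We claim that its mean displacements are finite. Let $h_j$ be defined like $v_j$, but with each path also multiplied by the sum of its final coordinates. Enlarging the sum to all paths ending at height $j$ gives

$$h_j\le[z^j]\ u_*\,G(1,z)^2\sum_{\ell,r}(\ell+r)K_{\ell,r}z^r .$$

By Eq. (10), $\sum_\ell(\ell+r)K_{\ell,r}$ is bounded uniformly in $r$. Also $G(1,1)<\infty$, because $u_*<u_c$. Hence $h_j$ is bounded, and $\sum_jv_j<\infty$. The mean sum of the coordinate increments of either path in a segment is thus

$$m=(t-1)\sum_{j\ge1}h_jv_j<\infty .$$

Concatenate $k=\lfloor(1-\eta)n/m\rfloor$ independent segments. With probability tending to one, both paths end in $[0,n-1]^2$. Different sequences of segments give different triples $(\pi,\pi',J)$, and each segment contains at least two steps. For $u\ge u_*$, the closing step yields $Z_n\ge cn^{-10}(u/u_*)^{2k}$. Therefore

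$$f\ge m^{-1}\ln(u/u_*). \tag{16}$$

*Asymptotics.* Consider Eq. (3) as $\alpha\to0$. The region $|\theta|\le\alpha^2$ contributes $O(1)$. Outside it, the integrand equals

$$|\theta|^{-1}\big[1+O(\alpha|\theta|^{-1/2})+O(\theta^2)\big].$$

Hence

$$S=\frac2\pi\ln\frac1\alpha+O(1). \tag{17}$$

Since $\alpha\asymp u_c-u$, this gives Eq. (5) and completes part (c).

Finally, monotonicity, the Cauchy–Schwarz inequality and the symmetry between A and B give

$$Z_n(u,1,t)\le Z_n(u,t,t)\le\sqrt{Z_n(u,t^2,1)\,Z_n(u,1,t^2)}=Z_n(u,1,t^2).$$

This proves part (d), and with it Theorem 2. ∎

## V. Exact exponents and percolation paths

We now return to a regular lattice, under two assumptions. The first is that zipping on regular and random lattices is governed by the same conformal theory of central charge zero. A dimension $\Delta$ on the random lattice then corresponds to the planar dimension [6,14]

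$$x=\tfrac23\,\Delta(1+2\Delta). \tag{18}$$

The second is the usual scaling theory of polymer networks [15].

### A. Star vertices

Consider $L$ strands joining two vertices on the sphere. They divide it into $L$ sectors. Suppose that $p$ sectors lie between unlike strands, which attract each other with the critical weight. The other $q=L-p$ sectors lie between like strands. A critical sector plays the part of the adsorbing wall in the theory of special surface exponents [16].

The weight of a sector depends only on the lengths of the two strands that bound it. For a noncritical sector it is $d_{\ell+r}$, which scales with degree $-5/2$. For a critical sector it is the coefficient of $1/(1-u_cK)$. By Eq. (14) this generating function scales with degree $-1/2$, so its coefficients scale with degree $-3/2$.

Summing over the $L$ strand lengths, all of order $\ell$, gives the weight

$$\ell^{\,L-3p/2-5q/2}=\ell^{-(p+3q)/2}.$$

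A disc of perimeter $\ell$ has area $\mathcal A\sim\ell^2$, so this weight is $\mathcal A^{-(p+3q)/4}$. On the other hand, unmarked spheres with area of order $\mathcal A$ have total weight $\mathcal A^{-5/2}$. Each of the two vertices multiplies this by $\mathcal A^{1-\Delta}$. Equating the two expressions and using Eq. (18), we find

$$\boxed{\ \Delta_{p,q}=\frac{p+3q-2}{8},\qquad x_{p,q}=\frac{(p+3q)^2-4}{48}.\ } \tag{19}$$

For $p=0$ this is the known SAW spectrum $(9L^2-4)/48$ [15]. Table I lists the main cases.

**Table I.** Vertex dimensions at the zipping point.

| Vertex | $(p,q)$ | $\Delta$ | $x$ |
|---|---|---|---|
| Free end | $(0,1)$ | $1/8$ | $5/48$ |
| Monomer | $(0,2)$ | $1/2$ | $2/3$ |
| AB junction | $(2,0)$ | $0$ | $0$ |
| Free end touching the other block | $(2,1)$ | $3/8$ | $7/16$ |
| AB contact | $(2,2)$ | $3/4$ | $5/4$ |
| Triple contact | $(4,2)$ | $1$ | $2$ |

Two entries can be checked against Theorem 2. The random lattice crossover exponent is $(1-\Delta_{2,2})/(1-\Delta_{0,2})=1/2$, as in part (b). The value $\Delta_{4,2}=1$ accounts for the logarithm in Eq. (17).

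In the plane we recover the conjectured values

$$\nu=\frac1{2-x_{0,2}}=\frac34,\qquad\phi=\nu\,(2-x_{2,2})=\frac9{16}.$$

The remaining entries give new predictions. For a network with $V$ vertices and $\mathcal N$ chains of comparable lengths, the partition function scales as [15]

$$Z_N\sim\mu^NN^{\nu[2(V-1)-\sum x]-\mathcal N}.$$

The linear diblock has two chains, two free ends and one junction. Writing $Z_N(T_c)\sim\mu^NN^{\gamma-1}$, we obtain

$$\gamma=\nu\,(4-2x_{0,1}-x_{2,0})-1=\frac{59}{32}. \tag{20}$$

For the ring, $Z_N(T_c)\sim\mu^NN^{-1/2}$. A free end touches the other block with probability $N^{-\nu(x_{2,1}-x_{0,1})}=N^{-1/4}$. Since the triple contact is marginal, these laws may carry powers of $\ln N$.

### B. Comparison with the backbone

When $l=(p+3q)/2$ is an integer at least $2$, Eq. (19) coincides with the percolation exponent $(l^2-1)/12$ for $l$ crossing paths [4]. Monomers correspond to $l=3$ and contacts to $l=4$, in agreement with Ref. [3].

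The two sides of a backbone, however, touch only across its interior. A contact across the exterior requires six paths. Its exponent is $35/12>2$, so such contacts are absent on large scales. The backbone thus has one critical sector and one noncritical sector. Consistently, its endpoints have the two-path exponent $1/4=x_{1,1}$.

This is the geometry of a model in which only the inner contacts are rewarded. The Hamiltonian (1) rewards both sides equally, and Section IV B shows that both then become critical together. The distinction does not affect $\nu$ or $\phi$, but it is measurable. At $T_c$, we predict $Z_N/c_N\sim N^{1/2}$. The backbone junction would give $N^{5/16}$, that is, $\gamma=53/32$.

The two-sided geometry has a known continuum counterpart. The jump measure in Eq. (14) is the law of the boundary lengths of the beads in a quantum wedge of weight $2/3$, in $\sqrt{8/3}$-Liouville quantum gravity [17,18]. Two independent wedges of this weight are the past and the future of space-filling $\mathrm{SLE}_6$ at a typical point [17]. We therefore expect the critical blocks to converge to the left and right boundaries of that curve.

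This identification agrees with Table I. These boundaries have dimension $4/3$, and they touch in sets of dimension $3/4$ [19]. They start at a typical point of the surface, which is what $\Delta_{2,0}=0$ expresses. We have matched the bead lengths, but we do not prove convergence of the glued surfaces.

### C. The end of the zipping line

Since $x_{4,2}=2$, the triple contact coupling $g$ is marginal and flows with the length scale $R$ as

$$\frac{dg}{d\ln R}=-b\,g^2 .$$

Theorem 2 fixes the sign $b>0$: repulsion is marginally irrelevant and attraction is marginally relevant. On the square lattice, $g$ vanishes at a nonuniversal value $\delta^*$. The data of Ref. [3] suggest that $\delta^*$ is slightly negative. We draw three conclusions.

1. The zipping exponents are constant for $\delta\ge\delta^*$, with corrections of order $1/\ln N$. The endpoint has no separate set of exponents. Such slow corrections could explain the drift of the estimates of $\phi$ with $\delta$ in Ref. [3].

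2. The zipping line is exactly horizontal. Away from the ends of the blocks, a triple contact needs three distinct strands, so it does not shift the critical coupling between two strands. This is compatible with the estimates $T_c=1.40(15)$ at $\delta=0$ and $T_c=1.51(4)$ at $\delta=1.5$ [3].

3. For $\delta<\delta^*$ the first order line leaves the zipping line tangentially, with $\ln(T_c(\delta)-T_c)\asymp-1/(\delta^*-\delta)$.

## VI. Conclusions

We proved that the square lattice diblock copolymer has a swollen phase, which ends at a finite temperature for every $\delta$. On random triangulations we located the zipping transition exactly and proved that its crossover exponent is $1/2$ for all $\delta\ge0$. We also found the exact first order line produced by attractive triple contacts on one block.

Under the assumptions of Section V, this solution derives $\phi=9/16$ from a local Hamiltonian and extends it to the spectrum (19). It replaces the backbone by a two-sided critical geometry and identifies the end of the zipping line as a marginal point. A measurement of $\gamma$ at $T_c$ would distinguish the two geometries.

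Three matters remain open. The square lattice exponents are derived here, not proved. When triple contacts are attractive on both blocks, we bound the random lattice transition line but do not prove that it is first order. Finally, we do not settle whether the square lattice has a phase zipped on one side only, or the nature of the further collapse reported in Ref. [3].
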